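\documentclass{article}
\usepackage{amsmath}

\begin{document}
\title{A No-Lose Theorem for the Higgs Self-Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A future collider may find that the trilinear Higgs coupling differs from its Standard Model value by a fraction $\delta$. I ask how heavy the next scalar particle could then be. Consider, at tree level, any renormalizable Higgs sector with $\rho=1$, an absolutely stable vacuum and quartic couplings allowed by unitarity. For $|\delta|\le1$, of either sign, I prove that there is a second scalar below $9.3~{\rm TeV}/\sqrt{|\delta|}$, whatever the number and isospin of the multiplets. With any number of doublets and singlets the limit is $5~{\rm TeV}/\sqrt{|\delta|}$, and an explicit model shows that this coefficient cannot be lowered below $4.76$ TeV. Both limits follow from an exact sum rule for the trilinear coupling.
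\end{abstract}

\section*{Introduction}

In 1999 Dawson argued that the LHC would find a light Higgs boson if there was one, leaving later machines to identify the underlying model from its couplings.\cite{dawson} The first step has been taken. For the self-coupling the second has hardly begun. The ratio $\kappa=1+\delta$ of the $hhh$ vertex to its Standard Model value, $3M_h^2/v$, is limited by CMS only to $-1.35\le\kappa\le6.37$.\cite{cms} Suppose that a measurement at the $15\%$ level, as contemplated in Ref.~\cite{dawson}, finds $\delta\ne0$. Which models survive, and where must their new particles be?

The standard general answer is that of Chang and Luty.\cite{cl} Without new physics, the scattering of three longitudinal gauge bosons violates tree unitarity at
\begin{equation}
E\simeq 13.4~{\rm TeV}/\sqrt{|\delta|}. \label{cl}
\end{equation}
Related analyses are in Refs.~\cite{fr,bps}. This argument covers strongly coupled theories as well, but it gives an energy and does not identify a particle. For $\delta<0$, vacuum stability combined with a dimensional estimate of the $(\Phi^\dagger\Phi)^4$ coefficient suggests $26~{\rm TeV}/\sqrt{|\delta|}$,\cite{dms} although a truncated effective potential cannot establish a stability bound.\cite{dgs} Sharper results are known for particular singlet, doublet, triplet and quadruplet models.\cite{dgs,grw,jl,kannike} There are also general limits on the mass of a second scalar, but they are expressed through its mixing and gauge couplings.\cite{ce}

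Here I treat all renormalizable Higgs sectors together. If $M$ is the mass of the lightest scalar other than the Higgs boson, then for $|\delta|\le1$,
\begin{align}
M&\le 9.3~{\rm TeV}/\sqrt{|\delta|}, &&\hbox{Arbitrary Multiplets},\label{main1}\\
M&\le 5~{\rm TeV}/\sqrt{|\delta|}, &&\hbox{Doublets and Singlets}.\label{main2}
\end{align}
For $|\delta|>1$ the limits at $|\delta|=1$ continue to hold. No CP invariance, discrete symmetry or expansion in $v/M$ is assumed, and the cubic couplings are restricted only by stability.

I first state the assumptions and derive a sum rule for $\kappa$. Next I bound $\kappa$ from above and from below. I then exhibit a model which comes within $5\%$ of Eq.~\ref{main2}, and close with the consequences for colliders.

\section*{Inferences from Gauge Invariance}

Let $V(\phi)$ be an $SU(2)\times U(1)$ invariant polynomial of degree four in finitely many canonically normalized real fields. There are no further gauge bosons, and I work at tree level, where fermions play no role. There are three assumptions.
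\begin{itemize}
\item The vacuum $\phi_0$ is neutral, includes a doublet expectation value, and gives $v=246$ GeV and $\rho=1$. The unit vector $h$ is a neutral mass eigenstate with $M_h=125$ GeV.
\item The vacuum is a global minimum, $V\ge V(\phi_0)=0$.
\item The high energy $J=0$ scalar scattering matrix\cite{lqt} has eigenvalues $|a_0|\le1/2$. As usual, gauge and Yukawa couplings are omitted from this matrix.
\end{itemize}
Subscripts on $V$ denote directional derivatives at $\phi_0$. The fourth derivatives define a bilinear form $\Lambda$ on symmetric tensors, with $\Lambda(aa,bb)=V_{aabb}$ and $aa=a\otimes a$. Since $a_0=-\Lambda/32\pi$, the eigenvalues of $\Lambda$ are at most $16\pi$ in magnitude.

From now on I measure fields in units of $v$ and $V$ in units of $16\pi v^4$. Then
\begin{equation}
-1\le\Lambda\le1,\qquad \mu\equiv{M_h^2\over16\pi v^2}={1\over194.68},\qquad
\epsilon\equiv{16\pi v^2\over M^2}={3.042~{\rm TeV}^2\over M^2},
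\end{equation}
and $V_{hhh}=3\mu\kappa$. I take $M\ge1$ TeV in a doublet--singlet model and $\epsilon\le1$ otherwise. A doublet--singlet model is one in which $\phi_0$ and $h$ have only doublet and singlet components. Other multiplets may be present as spectators.

\subsection*{Vacuum Expectation Values}

Call a field even if its isospin $T$ is an integer, and odd otherwise. The center of $SU(2)$ changes the sign of all odd fields and leaves $V$ invariant. Following Comelli and Espinosa,\cite{ce} write
\begin{equation}
\phi_0=\phi_e+wn,
\end{equation}
with $\phi_e$ even, $n$ an odd unit vector and $w>0$.

Let $p$ be the squared norm of the part of $\phi_0$ with given $T$ and $|T_3|$, and put $q=2[T(T+1)-T_3^2]$. The $W$ and $Z$ masses give
\begin{equation}
\sum p\,q=\sum p\,4T_3^2=1. \label{rho}
\end{equation}
Singlets have $q=0$ and doublets have $q=1$. The values $q=2$ and $q=3$ occur only for $T=|T_3|=1$ and $3/2$, and all other fields have $q\ge4$. Hence $w\le1$, with $w=1$ for doublets and singlets.

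Higher multiplets cannot have large expectation values when $M$ is large. Let $t_a$ be the real antisymmetric generators, and put $g=t_1\phi_0$ and $g'=t_1g$, so that $|g|=1/2$. Differentiating $\nabla V(e^{\theta t_1}\phi_0)=0$ once, twice and three times gives Weldon's relation,\cite{weldon}
\begin{equation}
3V_{g'g'}=-3V_{ggg'}=V_{gggg}\le1/16. \label{weldon}
\end{equation}
As in the sum rules of Ref.~\cite{ghw}, the useful channel is the doubly charged one. The doubly charged part of $g'$ is $-(T_+^2+T_-^2)\phi_0/4$, with squared norm
\begin{equation}
{1\over32}\sum p\,(q^2-4q+12T_3^2)={1\over32}\sum p\,(q^2-2q+4T_3^2)
\ge{1\over16}\sum_{q\ge2}p\,q\ge{1-w^2\over16}.
\end{equation}
The equality uses Eq.~\ref{rho}, and the first inequality holds term by term. The mass matrix is non-negative and conserves charge, so $V_{g'g'}\ge(1-w^2)/16\epsilon$. Therefore
\begin{equation}
1-w^2\le\epsilon/3. \label{wbound}
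\end{equation}
The neutral Goldstone direction is the unit vector $G=2t_3\phi_0$, which is orthogonal to $n$. Odd fields have $|T_3|\ge1/2$, so the even part of $G$ has squared norm at most $1-w^2$.

\subsection*{A Sum Rule for the Trilinear Coupling}

Decompose the Higgs boson as
\begin{equation}
h=c\,(n+\zeta),\qquad \zeta=e+o,\qquad s^2=1-c^2=c^2|\zeta|^2,
\end{equation}
where $e$ is even, and $o$ is odd and orthogonal to $n$. Eq.~\ref{mix} below shows that $c\ne0$, and I fix the sign of $h$ by $c>0$.

The line $\phi_e+xn$ passes through two vacua, $x=\pm w$. On this line, parity and the degree of $V$ fix the $x$ dependence of its derivatives:
\begin{equation}
V\propto(x^2-w^2)^2,\quad \partial_eV\propto x^2-w^2,\quad
\partial_oV\propto x(x^2-w^2),\quad \partial_e\partial_oV\propto x,
\end{equation}
while $\partial_e^2V$ and $\partial_o^2V$ are even quadratics. The first of these statements is the basis of the mass bound of Ref.~\cite{ce}. Together they give, with $A\equiv V_{nnnn}$,
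\begin{gather}
V_{nn}=w^2A/3,\qquad wV_{nnn}=3V_{nn},\nonumber\\
wV_{nn\zeta}=V_{ne}+3V_{no},\qquad wV_{n\zeta\zeta}=w^2V_{nn\zeta\zeta}+2V_{eo}. \label{ids}
\end{gather}
Define $N_{ab}=V_{ab}-\mu\,a\cdot b$. The eigenvalue equation for $h$ reads
\begin{equation}
N_{ne}=-N_{ee}-N_{eo},\qquad N_{no}=-N_{eo}-N_{oo},\qquad N_{nn}=N_{\zeta\zeta}. \label{eig}
\end{equation}
Now expand $V_{hhh}$ in powers of $\zeta$ and insert Eqs.~\ref{ids} and \ref{eig}. Both $N_{ee}$ and $N_{eo}$ cancel, leaving the exact result
\begin{equation}
\boxed{\;w\kappa=c^3\Big(1+{U-2X\over\mu}\Big),\qquad
U=w^2V_{nn\zeta\zeta}+{w\over3}V_{\zeta\zeta\zeta},\qquad X=N_{oo}.\;} \label{sum}
\end{equation}
This extends to every Higgs sector the known formulas for one extra singlet\cite{dgs} and one extra doublet.\cite{gh}

The mass gap limits the mixing. We have $V_{nn}\ge c^2\mu+s^2/\epsilon$, and Eq.~\ref{eig} gives $c^2V_{\zeta\zeta}=c^2N_{nn}+s^2\mu$. Hence
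\begin{equation}
s^2\le\epsilon V_{nn}\le\epsilon A/3,\qquad c^2V_{\zeta\zeta}\le V_{nn}. \label{mix}
\end{equation}
Here $A\le1$ always, and $A\le1/2$ for doublets and singlets, as shown below.

Expanding $o$ in mass eigenstates gives two further inequalities,
\begin{equation}
X\ge-\mu\,(G\cdot o)^2,\qquad (1-\epsilon A/3)\,|o|^2\le\epsilon X+(G\cdot o)^2. \label{gap}
\end{equation}
For the second, start from $\epsilon X\ge(1-\epsilon\mu)[|o|^2-(h\cdot o)^2]-(G\cdot o)^2$, and use $(h\cdot o)^2\le s^2|o|^2$ and $(1-\epsilon\mu)c^2\ge1-\epsilon V_{nn}$. Note that $G\cdot o=-G\cdot e$, which vanishes for doublets and singlets.

\section*{Limits on the Trilinear Coupling}

\subsection*{The Upper Limit}

High energy unitarity says nothing about the cubic coupling in $U$. Stability does, as in the argument of Langacker and Weldon.\cite{lw} Since $V(\phi_0+\tau a)/\tau^2$ is a non-negative quadratic in $\tau$,
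\begin{equation}
V_{aaa}^2\le3V_{aa}V_{aaaa} \label{line}
\end{equation}
for every $a$. With $u=\zeta/|\zeta|$ and $\gamma=V_{uuuu}$, Eqs.~\ref{mix} and \ref{line} give
\begin{equation}
c^3U\le w^2s^2\Big(c\,V_{nnuu}+\tfrac13\sqrt{A\gamma}\Big). \label{U}
\end{equation}

Take arbitrary multiplets first. The form $1-\Lambda$ is non-negative, so $V_{nnuu}^2\le(1-A)(1-\gamma)$. By the Schwarz inequality the bracket in Eq.~\ref{U} is then at most $\sqrt{1-8A/9}$, and
\begin{equation}
c^3U\le w^2\epsilon\,{A\over3}\sqrt{1-{8A\over9}}\le{w^2\epsilon\over4\sqrt3}, \label{Ugen}
\end{equation}
with the maximum at $A=3/4$. Also $2(G\cdot o)^2\le|\zeta|^2$, so that $c^3(1-2X/\mu)\le c\le1$. The sum rule and Eq.~\ref{wbound} yield, for $\epsilon\le1$,
\begin{equation}
\kappa\le{1\over\sqrt{1-\epsilon/3}}+{\epsilon\over4\sqrt3\,\mu}\le1+28.4\,\epsilon,
\qquad\hbox{Arbitrary Multiplets}. \label{upgen}
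\end{equation}

For doublets and singlets we can use isoscalar two-particle states. Let $n_i=(n,2t_an)$ and $o_i=(o,2t_ao)$, with $i=0,\dots,3$. These eight vectors are mutually orthogonal, because $h$ is orthogonal to the Goldstone bosons. Define
\begin{equation}
\Pi_n=\sum_in_in_i,\qquad \Pi_o=\sum_io_io_i,\qquad B=\sum_i(n_i\otimes o_i+o_i\otimes n_i),
\end{equation}
whose norms are $2$, $2|o|^2$ and $\sqrt8\,|o|$. An $SU(2)$ rotation sends $n$ to $\sum\omega_in_i$ and $o$ to $\sum\omega_io_i$, where $\omega$ is a unit four-vector. Averaging over $\omega$, with $\langle\omega_i\omega_j\omega_k\omega_l\rangle=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/24$, gives
\begin{gather}
V_{nnnn}=\tfrac18\Lambda(\Pi_n,\Pi_n),\quad V_{nnee}=\tfrac14\Lambda(\Pi_n,ee),\quad V_{noee}=\tfrac18\Lambda(B,ee),\nonumber\\
V_{nnoo}=\tfrac1{48}\big[\Lambda(B,B)+2\Lambda(\Pi_n,\Pi_o)\big],\quad V_{nooo}=\tfrac1{16}\Lambda(B,\Pi_o). \label{avg}
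\end{gather}
In particular $\alpha\equiv2A\le1$. Applying the positivity of $1-\Lambda$ to $\Pi_n$ and $uu$,
\begin{align}
V_{nnuu}&=\tfrac14\Lambda(\Pi_n,uu)+{\Lambda(B,B)-\Lambda(\Pi_n,\Pi_o)\over48|\zeta|^2}\nonumber\\
&\le\tfrac12\sqrt{(1-\alpha)(1-\gamma)}+{|o|^2\over4|\zeta|^2}.
\end{align}
The Schwarz inequality now reads
\begin{equation}
\tfrac12\sqrt{(1-\alpha)(1-\gamma)}+\tfrac13\sqrt{\alpha\gamma/2}\le\tfrac12\sqrt{1-7\alpha/9}. \label{cs}
\end{equation}
Eliminating $|o|^2$ with Eq.~\ref{gap}, we obtain
\begin{equation}
\mu(\kappa-c^3)+\Big(2-{3\epsilon\over12-2\epsilon}\Big)c^3X
\le{s^2\over2}\sqrt{1-{7\alpha\over9}}\le{\epsilon\over14\sqrt3}. \label{master}
\end{equation}
The last step uses $s^2\le\alpha\epsilon/6$, and the maximum is at $\alpha=6/7$. For $M\ge1$ TeV the term containing $X$ is non-negative, so
\begin{equation}
\delta\le{(16\pi v^2)^2\over14\sqrt3\,M_h^2M^2}\le8.03\,\epsilon,
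\qquad\hbox{Doublets and Singlets}. \label{upds}
\end{equation}

\subsection*{The Lower Limit}

A suppressed trilinear coupling pushes the potential towards negative values at large fields. To see this we must follow the valley of the potential, which is curved. Consider the path
\begin{equation}
\phi(z)=\phi_e+ze+x\psi,\qquad \psi=n+zo/w,\qquad x=\sqrt{w^2+2wz},\qquad z\ge0.
\end{equation}
Expanding about $\phi_e$, where the mass matrix is $V^0$, parity gives
\begin{equation}
V=V(\phi_e+ze)+{x^2\over2}\Big(V^0_{\psi\psi}+zV_{e\psi\psi}+{z^2\over2}V_{ee\psi\psi}\Big)+{x^4\over24}V_{\psi\psi\psi\psi}.
\end{equation}
This is a polynomial of degree six in $z$, and the terms of order $z^4$ and higher can be read off directly. The lower terms follow from $\phi=\phi_0+zh/c+z^2(o-n/2)/w+O(z^3)$. Thus, exactly,
\begin{equation}
V={\mu z^2\over2c^2}-{Dz^3\over2w}+{z^4\over8}\Big(Q_1+{Q_2\over w}+Q_3\Big),
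\qquad D=\mu\Big(1-{w\kappa\over c^3}-2|o|^2\Big),
\end{equation}
where, with $y=z/w$,
\begin{align}
Q_1&=\tfrac13V_{eeee}+8V_{noee}+8V_{nnoo},\qquad Q_2=8V_{eoo},\nonumber\\
Q_3&=2(1+2y)V_{eeoo}+\tfrac{16}3(1+y)V_{nooo}+\tfrac13(1+2y)^2V_{oooo}.
\end{align}
If $D>0$, the condition $V\ge0$ at $y=2\mu/(c^2D)$ becomes
\begin{equation}
c^2D^2/\mu\le w^2Q_1+wQ_2+w^2Q_3. \label{stab}
\end{equation}
It remains to bound the three $Q_i$.

For $Q_1$ I complete a square, and use $V_{eeee}\ge0$. In general, with $R=n\otimes o+o\otimes n+ee$,
\begin{equation}
Q_1=2\Lambda(R,R)-\tfrac53V_{eeee}\le4|o|^2+2|e|^4. \label{q1g}
\end{equation}
For doublets and singlets, Eq.~\ref{avg} gives instead
\begin{align}
Q_1&=\tfrac16\Lambda(B+3ee,B+3ee)-\tfrac76V_{eeee}+\tfrac13\Lambda(\Pi_n,\Pi_o)\nonumber\\
&\le\tfrac43\big(1+\sqrt{1-\alpha}\big)|o|^2+\tfrac32|e|^4. \label{q1d}
\end{align}

For $Q_2$, average $V(\phi_0-\tau e\pm\sigma o)\ge0$ over the two signs:
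\begin{equation}
V(\phi_0-\tau e)+{\sigma^2\over2}\Big(V_{oo}-\tau V_{eoo}+{\tau^2\over2}V_{eeoo}\Big)+{\sigma^4\over24}V_{oooo}\ge0.
\end{equation}
Since this holds for all $\sigma$, the bracket is at least $-[\tfrac23V(\phi_0-\tau e)V_{oooo}]^{1/2}$. For $\tau>0$, Eq.~\ref{line} gives $V(\phi_0-\tau e)\le\tfrac12\tau^2(\sqrt{V_{ee}}+\tau\sqrt{V_{eeee}/12})^2$. Solving for $V_{eoo}$ and minimizing over $\tau$,
\begin{equation}
V_{eoo}\le\sqrt{V_{ee}V_{oooo}/3}+\sqrt{2V_{oo}Z},\qquad Z=V_{eeoo}+\tfrac13\sqrt{V_{eeee}V_{oooo}}.
\end{equation}
Adding the unitarity bounds on the quartic coupling in the two directions $e/|e|\pm o/|o|$ shows that $Z\le\tfrac23|e|^2|o|^2$. So in general,
\begin{equation}
Q_2\le{8\over\sqrt3}\Big(\sqrt{V_{ee}}\,|o|^2+2\sqrt{V_{oo}}\,|e||o|\Big). \label{q2g}
\end{equation}
For doublets and singlets put $V_{oooo}=\beta|o|^4/2$. The argument leading to Eq.~\ref{cs} applies to the pair $o,e$ and gives $Z\le\tfrac12\sqrt{1-7\beta/9}\,|e|^2|o|^2$. Hence
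\begin{equation}
Q_2\le8\Big(\sqrt{\beta/6}\,\sqrt{V_{ee}}\,|o|^2+(1-7\beta/36)\sqrt{V_{oo}}\,|e||o|\Big). \label{q2d}
\end{equation}
Here $0\le\beta\le1$, and the two coefficients satisfy $\sqrt{\beta/6}+1-7\beta/36\le17/14$. In both cases I use $\sqrt{V_{ee}}\le\sqrt{V_{\zeta\zeta}}+\sqrt{V_{oo}}$.

For $Q_3$, unitarity gives $V_{eeoo}\le|e|^2|o|^2/2$, $V_{oooo}\le|o|^4$ and $V_{nooo}\le|o|^3/\sqrt2$. For doublets and singlets, Eq.~\ref{avg} halves the last bound.

Now take $C=8.2$ and $\epsilon\le1/8$ for doublets and singlets, and $C=28.4$ and $\epsilon\le1/28$ otherwise. Suppose that
\begin{equation}
\delta=-rC\epsilon\quad\hbox{with}\quad r\ge1. \label{hyp}
\end{equation}
The consequences are collected in Table~\ref{t1}, whose rows are obtained in order as follows.
\begin{itemize}
\item The first three come from Eqs.~\ref{wbound} and \ref{mix}, with $|e|^2\le s^2/c^2$.
\item The bound on $X$ comes from Eq.~\ref{master} in the first column. In the second it comes from $2c^3X\le c^3U+\mu(1-w\kappa)$ and Eq.~\ref{Ugen}.
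\item The bound on $|o|^2$ is Eq.~\ref{gap}, with $(G\cdot o)^2\le(1-w^2)|e|^2$. Then $V_{oo}=X+\mu|o|^2$.
\item We have $c^3D/\mu\ge1-w\kappa-\tfrac32s^2-2|o|^2$, and $y\le2\mu/(c^3D)$.
\item The $Q_i$ follow by substitution in the bounds just derived. No term grows faster than $r^2$.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Consequences of the hypothesis of Eq.~\ref{hyp}.}
\label{t1}
\begin{tabular}{lll}
\hline
 & Doublets and singlets & Arbitrary multiplets\\
\hline
$(1-w\kappa)/(r\epsilon)$ & $=8.2$ & between $28.2$ and $28.8$\\
$c^2$ & $\ge47/48$ & $\ge83/84$\\
$V_{\zeta\zeta}$ and $|e|^2/\epsilon$ & $\le0.1703\,\alpha$ & $\le0.338$\\
$X/(r\epsilon)$ & $\le0.0438$ & $\le0.149$\\
$|o|^2/(r\epsilon^2)$ & $\le0.045$ & $\le0.27$\\
$V_{oo}/(r\epsilon)$ & $\le0.045$ & $\le0.15$\\
$c^3D/(\mu r\epsilon)$ & $\ge7.93$ & $\ge27.6$\\
$(1+y)\epsilon$ & $\le0.378$ & $\le0.109$\\
$(1+2y)\epsilon$ & $\le0.63$ & $\le0.181$\\
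\hline
$Q_1/(r\epsilon)^2$ & $\le0.06(1+\sqrt{1-\alpha})+0.044\,\alpha$ & $\le1.31$\\
$Q_2/(r\epsilon)^2$ & $\le0.181\sqrt\alpha+0.012$ & $\le1.90$\\
$Q_3/(r\epsilon)^2$ & $\le0.012$ & $\le0.08$\\
\hline
\end{tabular}
\end{table}

For arbitrary multiplets, Eq.~\ref{stab} would require $27.6^2\mu\le3.29$, but $27.6^2\mu>3.9$. For doublets and singlets, using $\sqrt\alpha\le(1+\alpha)/2$, it would require
\begin{equation}
7.93^2\mu\le0.309-0.1345\,(1-\alpha)+0.06\sqrt{1-\alpha}\le0.316,
\end{equation}
but $7.93^2\mu>0.322$. Eq.~\ref{hyp} is therefore impossible in either case.

Combining this with Eqs.~\ref{upgen} and \ref{upds}, the trilinear coupling lies in the window
\begin{align}
|\delta|&\le28.4\,\epsilon<(9.3~{\rm TeV}/M)^2, & M&\ge9.3~{\rm TeV}, &&\hbox{Arbitrary Multiplets},\\
|\delta|&\le8.2\,\epsilon<(5~{\rm TeV}/M)^2, & M&\ge5~{\rm TeV}, &&\hbox{Doublets and Singlets}.
\end{align}
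This proves Eqs.~\ref{main1} and \ref{main2}. Only neutral and doubly charged masses entered the argument, so the particle which is guaranteed has one of these charges. For doublets and singlets Eq.~\ref{weldon} was not needed, and the particle is neutral.

\section*{Reaching the Limit}

One real singlet $S$ is enough to show that Eq.~\ref{main2} is nearly the best possible. In the units above, let $Y=2\Phi^\dagger\Phi-1$ and
\begin{equation}
V=\tfrac12\big(M_SS+kS^2-bY\big)^2+\tfrac18\mu Y^2+\tfrac12f^2(1+Y)S^2. \label{model}
\end{equation}
Every term is non-negative, so $S=Y=0$ is the global minimum. For $0<\xi<1-6\mu$, put $F=1-6\mu-7\xi/9$ and choose positive couplings with
\begin{equation}
24b^2=\xi,\qquad 12k^2=\gamma={2\xi\over9F},\qquad 4f^2=\sqrt F.
\end{equation}
Then $\alpha=\xi+6\mu$ and $V_{nnSS}=2f^2-4bk=\tfrac12\sqrt{(1-\alpha)(1-\gamma)}$. The eigenvalues of $\Lambda$ are $1$ and $\alpha+\gamma-1$ in the isoscalar channel, $\alpha/3$ for the other states of two doublets, and $\sqrt{(1-\alpha)(1-\gamma)}$ for $\Phi S$. Unitarity is satisfied.

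For large $M_S$ we have $M^2=M_S^2+O(1)$, $o=0$, $|\zeta|\simeq2b/M_S$ and $V_{SSS}=6kM_S$. The light eigenvalue exceeds $\mu$ by $4b^2(f^2-\mu)\epsilon+O(\epsilon^2)$. This is corrected by lowering the coefficient of $Y^2$ by $O(\epsilon)$, which preserves stability and unitarity. The sum rule has $U\simeq8b^2f^2\epsilon$ and $c^3\simeq1-6b^2\epsilon$, so
\begin{equation}
\lim_{M\to\infty}{\delta\over\epsilon}={\xi\over12}\Big({\sqrt{1-6\mu-7\xi/9}\over\mu}-3\Big). \label{opt}
\end{equation}
The maximum is $7.45$, near $\xi=0.82$. It corresponds to
\begin{equation}
M=4.76~{\rm TeV}/\sqrt\delta. \label{best}
\end{equation}

For small positive $\delta$, no doublet--singlet model does better. To see this, put $\xi=6N_{nn}=\alpha-6\mu$ in a general model. Eq.~\ref{mix} can be sharpened to $s^2\le\xi\epsilon/6+O(\epsilon^2)$ and $V_{\zeta\zeta}=\xi/6+O(\epsilon)$. As $\epsilon\to0$, this replaces $\sqrt{1-7\alpha/9}$ by $\sqrt F$ in Eq.~\ref{master}. Keeping $c^3\simeq1-3s^2/2$ then bounds $\delta/\epsilon$ by the right side of Eq.~\ref{opt}. Eq.~\ref{best} is thus the exact optimum as $\delta\to0^+$.

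\section*{Prospects for Discovery}

Table~\ref{t2} compares the new limits with Eq.~\ref{cl}. At a given scale, the allowed $|\delta|$ is reduced by a factor of two for arbitrary multiplets and by a factor of seven for doublets and singlets.

\begin{table}[ht]
\centering
\caption{Upper limits, in TeV, implied by a measurement of $\delta$.}
\label{t2}
\begin{tabular}{lccc}
\hline
$|\delta|$ & $E$, Ref.~\cite{cl} & $M$, arbitrary multiplets & $M$, doublets and singlets\\
\hline
1 & 13.4 & 9.3 & 5.0\\
0.5 & 19.0 & 13.2 & 7.1\\
0.15 & 34.6 & 24.0 & 12.9\\
0.05 & 59.9 & 41.6 & 22.4\\
\hline
\end{tabular}
\end{table}

These masses are approached only with quartic couplings at the edge of unitarity. The derivation of Eq.~\ref{upds} holds with $16\pi$ replaced by any smaller bound on the eigenvalues of $\Lambda$. If $|a_0|\le0.05$, for example, a $15\%$ enhancement in a doublet--singlet model requires a new neutral scalar below $1.3$ TeV.

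An enhancement must also show up in $e^+e^-\to Zh$. For doublets and singlets, $c$ is the $hZZ$ coupling in Standard Model units, $\kappa_V$. For $M\ge1$ TeV, Eq.~\ref{master} gives
\begin{equation}
\kappa\le\kappa_V^3+{8\pi v^2\over M_h^2}(1-\kappa_V^2),\qquad\hbox{and so}\qquad\delta\le195\,(1-\kappa_V).
\end{equation}
The squared $ZZ$ couplings of the new scalars therefore add up to at least $\delta/98$ of the Standard Model value. For comparison, power counting in a wider class of theories allows a ratio of about $600$ between the two deviations.\cite{dms}

\section*{Conclusion}

Unitarity and vacuum stability once confined the Higgs mass to a window. The same two requirements confine the trilinear coupling to a window which closes as $1/M^2$, uniformly over all renormalizable Higgs sectors with $\rho=1$. Within this class, a measured deviation guarantees a new scalar below a known mass.

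The doublet--singlet limit is optimal to within $5\%$. I have not shown that $9.3$ TeV is optimal for arbitrary multiplets, nor found the best limit for $\delta<0$ alone. Metastable vacua, extra gauge bosons and strong dynamics lie outside the assumptions, and for them Eq.~\ref{cl} remains the available guide. Finally, like the bound of Lee, Quigg and Thacker, these are tree-level statements. Loop corrections can be sizable near the unitarity limit, and loops of lighter scalars can themselves shift $\kappa$.\cite{bahl}

\end{document}
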